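\documentclass[12pt,prb,amssymb,amsmath,aps]{revtex4}
\usepackage{bm}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sig}{\bm{\sigma}}

\begin{document}

\title{Shortest sequences of Lorentz boosts and the Thomas-Wigner rotation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For coplanar boosts the Thomas-Wigner angle is an area in rapidity space, but this rule fails for boosts that leave the plane. We determine exactly which combinations of velocity and Thomas-Wigner rotation can be produced by $N\ge3$ boosts in arbitrary directions with a given bound on their total rapidity. The least total rapidity is attained by equal boosts whose directions precess uniformly, and we prove that explicit equations in Chebyshev polynomials single out the correct sequence. For continuous acceleration, the same method gives the sub-Riemannian distance and cut locus of the Lorentz group.
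\end{abstract}

\maketitle

\section{Introduction}\label{S1}

An observer who undergoes several boosts in different directions ends up both moving and rotated relative to the original frame, although no single boost contains a rotation. This effect is the Thomas-Wigner rotation.\cite{Thomas,Wigner} The successive velocities are the vertices of a polygon in the hyperbolic space of velocities, or \emph{rapidity space}, and the sides of the polygon are the rapidities of the boosts. Building on work by Aravind\cite{Aravind} and by Criado and Alamo,\cite{Criado} Rhodes and Semon\cite{RS} proved from first principles that, in two spatial dimensions, the rotation angle is the enclosed area. Finding what coplanar boosts can accomplish is therefore an isoperimetric problem.

In three dimensions the rotations do not commute, and only an inequality survives: the angle is at most the area of any spanning disk.\cite{Byun} The axis of the rotation also becomes a new variable, because it need not be perpendicular to the resultant velocity. It has long been known that three boosts suffice to produce any Lorentz transformation except a $180^\circ$ screw.\cite{Lightman} That fact belongs to Ballantine's theory of products of positive definite matrices,\cite{Ballantine,AG} and it does not tell us how large the boosts must be.

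For continuous acceleration, the search for the shortest path with a given rotation is an example of Montgomery's isoholonomic problem.\cite{Montgomery} Boscain and Rossi\cite{BR} and Berestovskii and Zubareva\cite{BZ1} solved it in two spatial dimensions. In three dimensions, Berestovskii and Zubareva\cite{BZ2} gave the form of the locally shortest paths and bounded the length over which some of them remain shortest. The low-speed limit, in which the rotations commute, has been solved,\cite{Myasnichenko,MM,LZ} and short-distance asymptotics for metrics of this kind have been studied recently.\cite{BHY} We know of no solution for a fixed number of non-coplanar boosts, nor of a complete one for continuous acceleration.

In this paper we find the least total rapidity $L_N$ with which $N\ge 3$ boosts can produce an arbitrary Lorentz transformation. We show that $L_N=N\phi$, where $\phi$ is obtained from the unique solution of three explicit real equations. Sometimes the answer is elementary. For example, to acquire a rapidity $\psi$ together with a rotation through $0<\omega<\pi$ about the direction of motion, three boosts need
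\begin{equation}
\cosh\frac{\phi}{2}=\frac{\cosh(\psi/2)}{2\sin[(\pi-\omega)/6]}.\label{screw}
\end{equation}
No coplanar sequence produces this transformation at all.

Sections~\ref{S2} and \ref{S3} set up the notation and calculate the product of uniformly precessing boosts. Section~\ref{S4} shows that a shortest sequence has this form and restricts its parameters, and Sec.~\ref{S5} shows that only one candidate then remains. A reader interested mainly in the result can go from Eq.~(\ref{helix}) to the end of Sec.~\ref{S6} and the applications in Sec.~\ref{S7}. Continuous acceleration is treated in Sec.~\ref{S8}.

\section{Notation and Background}\label{S2}

We represent a proper orthochronous Lorentz transformation by a pair of matrices $\pm\Lambda$ in $SL_2(\mathbb C)$. In terms of the Pauli matrices,
\begin{equation}
\Lambda=\tau+\bm v\cdot\sig,\qquad \tau^2-\bm v\cdot\bm v=1,\qquad \tau=\tau_R+i\tau_I,\qquad \bm v=\bm P+i\bm Q.
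\end{equation}
A boost of rapidity $\phi$ along the unit vector $\bm n$ is the positive definite matrix
\begin{equation}
B=c+\bm b\cdot\sig,\qquad c=\cosh(\phi/2),\qquad \bm b=\sinh(\phi/2)\,\bm n .
\end{equation}
(The speed of light is 1 throughout.) If each boost is specified in the frame reached by the preceding ones, the resultant is $B_1\cdots B_N$. We define
\begin{equation}
L_N(\Lambda)=\min\{\phi_1+\dots+\phi_N:\ B_1\cdots B_N=\pm\Lambda\},
\end{equation}
and call a sequence that attains the minimum \emph{shortest}. By compactness, a shortest sequence exists whenever any sequence does.

Write $\Lambda$ as a boost of rapidity $\psi$ along $\bm n$ times the rotation $\cos(\omega/2)-i\sin(\omega/2)\,\bm k\cdot\sig$, with $0\le\omega\le\pi$. Let $\chi$ be the angle between $\bm n$ and the axis $\bm k$. Multiplying out gives
\[
\bm P=\sinh\frac\psi2\Bigl(\cos\frac\omega2\,\bm n+\sin\frac\omega2\,\bm n\times\bm k\Bigr),\qquad \bm Q=-\cosh\frac\psi2\sin\frac\omega2\,\bm k .
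\]
With $\bm s=\bm P\times\bm Q$ and $s=|\bm s|$, we then have
\begin{subequations}\label{inv}
\begin{align}
\tau&=\cosh\frac\psi2\cos\frac\omega2-i\sinh\frac\psi2\sin\frac\omega2\cos\chi,\\
s&=\frac12\sinh\psi\,\sin\frac\omega2\,\sin\chi .
\end{align}
\end{subequations}
This convention selects the sign of $\Lambda$ for which $\tau_R\ge0$. The Lorentz factor is $\gamma=\frac12\tr\Lambda\Lambda^\dagger=|\tau|^2+|\bm v|^2$. Pure boosts and pure rotations are exactly the transformations with $s=\tau_I=0$. We call those with $s=0$ and $\tau_I\ne0$ \emph{screws}.

The determinant condition implies that
\begin{equation}
|\bm P|^2-|\bm Q|^2+2i\bm P\cdot\bm Q=\tau^2-1,\qquad |\bm v|^4=|\tau^2-1|^2+4s^2.\label{gram}
\end{equation}
Hence $(\tau,s)$, or equally $(\tau,\gamma)$, fixes the lengths and scalar product of $\bm P$ and $\bm Q$, and so determines $\Lambda$ up to a rotation of the axes. Spatial inversion acts by $\Lambda\mapsto(\Lambda^\dagger)^{-1}$ and changes $(\tau,s)$ to $(\bar\tau,s)$. In particular, a product of coplanar boosts has real $\tau$, because it is its own mirror image. Rotations and reflections of the axes do not change $L_N$.

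We call $\Lambda$ \emph{generic} if $\tau_R\tau_I s\neq0$. Equivalently, no orthogonal transformation of the axes other than the identity takes $\Lambda$ to $\pm\Lambda$. Indeed, if $\tau_R\tau_I\ne0$, such a transformation must be a rotation that fixes $\bm P$ and $\bm Q$. If $\tau_R\tau_I=0$, the mirror image of $\Lambda$ is a rotated copy of $\pm\Lambda$.

We shall need one special fact, a case of the known restriction on products of three positive matrices:\cite{Ballantine}
\begin{equation}
s+\tau_R\neq0\quad\text{if}\quad\Lambda=B_1B_2B_3.\label{three}
\end{equation}
To see this, choose a spinor $z\ne0$ with $B_1z=\lambda B_3z$ and $\lambda>0$. Then $z^\dagger\Lambda z=\lambda(B_3z)^\dagger B_2(B_3z)>0$. If $s=-\tau_R$, however, we can rotate the axes so that $\bm v=(-\tau,0,-i)$. The Hermitian part of $\Lambda$ is then $\tau_R(1-\sigma_1)$, which is negative semidefinite.

\section{Helical Sequences of Boosts}\label{S3}

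Let $B$ be the boost with $\bm b=(p,0,q)$, so that $c=\sqrt{1+p^2+q^2}$, and let $\rho=e^{i\theta\sigma_3}$. The boosts $B_k=\rho^{k-1}B\rho^{1-k}$ have equal rapidities, and each is turned through $-2\theta$ about the third axis relative to the one before. We call this sequence, or any rotated copy of it, \emph{helical}. Except when we take limits, we assume $p>0$ and $0<\theta<\pi/2$.

\subsection{The resultant}

The product is a power of the matrix $S=\rho^{1/2}B\rho^{1/2}=X+p\sigma_1+w\sigma_3$, apart from rotations. Here
\begin{equation}
X=c\cos\theta+iq\sin\theta,\qquad w=q\cos\theta+ic\sin\theta,\qquad X^2-1=p^2+w^2 .\label{Xw}
\end{equation}
Let $T$ and $U$ be the Chebyshev polynomials defined by $T(\cosh z)=\cosh Nz$ and $U(\cosh z)=\sinh Nz/\sinh z$. Their argument is $X$ unless another is shown. They satisfy
\begin{equation}
T'=NU,\qquad NT=XU+(X^2-1)U',\label{cheb}
\end{equation}
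and $S^N=T+U(p\sigma_1+w\sigma_3)$. Now
\begin{equation}
B_1\cdots B_N=\rho^{(N-1)/2}\bigl[\rho^{-N/2}S^N\rho^{-N/2}\bigr]\rho^{-(N-1)/2}.\label{prod}
\end{equation}
If we put $\Theta=N\theta$, the matrix in brackets has
\begin{equation}
v_1=Up,\qquad v_2=0,\qquad v_3=Uw\cos\Theta-iT\sin\Theta .\label{vs}
\end{equation}
Its vector $\bm s$ lies along the second axis, with signed component $s_N=\im(v_1\bar v_3)$. Its invariants are therefore
\begin{subequations}\label{helix}
\begin{align}
\tau_N&=T\cos\Theta-iUw\sin\Theta,\\
s_N&=p\bigl[\re(T\bar U)\sin\Theta-c\,|U|^2\sin\theta\cos\Theta\bigr].
\end{align}
\end{subequations}
Reversing the sign of $q$ conjugates $\tau_N$ and leaves $s_N$ unchanged. If $U=0$, then $S^N=\pm1$ and the product is a pure rotation.

\subsection{The sign of $s_N$}

Define $F=T/U$ for $N\ge2$ and $G=U/U'$ for $N\ge3$. The zeros of $U$ are $\cos(j\pi/N)$, $0<j<N$. In both ratios the zeros of the numerator and denominator are real and interlace. Thus each is an odd function of the form
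\begin{equation}
H(X)=k_0X-\sum_{j\ge1}\frac{k_j}{X-r_j},\qquad k_0,k_j>0,\quad r_j\ \text{real}.\label{pf}
\end{equation}
It follows that $\im H$ has the sign of $\im X$. It also follows that $H(x)/x=k_0-\sum k_j/(x^2-r_j^2)$ increases strictly on any interval of the positive axis that contains no pole.

Write $X=x+iy$ and $x_0=\cos\theta$, so that $x=cx_0>x_0$. Because $\re(X-r)^{-1}\le(x-r)^{-1}$ for $x>r$, we obtain
\begin{equation}
\re H(X)\ge H(x)>cH(x_0)\qquad\text{if $x_0$ exceeds every pole of $H$}.\label{ineq}
\end{equation}

When $U\neq0$ we can write $s_N=p|U|^2\Delta$, where
\begin{equation}
\Delta=\re F(X)\sin\Theta-x\tan\theta\cos\Theta=\sin\Theta\,[\re F(X)-cF(x_0)].\label{Delta}
\end{equation}
The second form, together with Eq.~(\ref{ineq}), shows that $s_N>0$ for $\Theta<\pi$. The first shows the same for $\Theta=\pi$. (In both cases $U\ne0$, since $x>\cos(\pi/N)$.) For $\pi<\Theta<2\pi$,
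\begin{equation}
\Delta>0\iff \frac{\re F(X)}{x}<m(\theta)\equiv\frac{F(x_0)}{x_0}=\tan\theta\cot N\theta .\label{cond}
\end{equation}
The function $m$ decreases strictly between its poles in $(0,\pi/2)$.

It is useful to set $X=\cosh(\xi+i\eta)$, with $\xi\ge0$ and $|\eta|<\pi/2$. Since $p^2=x^2/\cos^2\theta-y^2/\sin^2\theta-1$, the pair $(X,\theta)$ determines $p$ and $q$, and $p>0$ is equivalent to $|\eta|<\theta$. Using $\sinh(\xi+i\eta)=x(\tanh\xi+i\tan\eta)$, we find
\begin{equation}
\frac{\re F(X)}{x}=\frac{\tanh\xi\,\sinh N\xi\cosh N\xi+\tan\eta\,\sin N\eta\cos N\eta}{\sinh^2N\xi+\sin^2N\eta}.\label{mean}
\end{equation}
This is a weighted mean of the positive number $\tanh\xi\coth N\xi$ and $m(\eta)$, with weights $\sinh^2N\xi$ and $\sin^2N\eta$. (At $X=1$ its value is $1/N$.)

\subsection{The sign of $\re\tau_N$}

Suppose that $3\pi/2\le\Theta<2\pi$ and $s_N>0$. We may take $q\ge0$ and $\eta\ge0$. By Eq.~(\ref{cond}) the mean in Eq.~(\ref{mean}) is less than $m(\theta)\le0$, so $\sin N\eta\ne0$ and $m(\eta)<m(\theta)$. Because $\eta<\theta$ and $m$ decreases, this forces $\pi/2<N\eta<\pi$.

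Now $U$ is a positive multiple of
\[
(\sinh N\xi\cos N\eta+i\cosh N\xi\sin N\eta)(\tanh\xi-i\tan\eta).
\]
Its imaginary part is nonnegative. Its real part is positive, because the numerator in Eq.~(\ref{mean}) is negative and therefore
\[
\tanh\xi\sinh N\xi\,|\cos N\eta|\le\tanh\xi\sinh N\xi\cosh N\xi<\tan\eta\sin N\eta\cosh N\xi .
\]
On the other hand, $\tau_N/U=F\cos\Theta-iw\sin\Theta$ has negative real part and nonnegative imaginary part. Multiplying the two numbers, we conclude that
\begin{equation}
3\pi/2\le\Theta<2\pi\ \text{ and }\ s_N>0\quad\Longrightarrow\quad\re\tau_N<0.\label{gap}
\end{equation}

\section{Conditions for a Shortest Sequence}\label{S4}

In this section $B_1,\dots,B_N$ is a shortest sequence for a generic $\Lambda$, and $\Lambda_k=B_1\cdots B_k$.

\subsection{A shortest sequence is helical}\label{S4a}

Assume at first that every $\phi_k$ is positive. We use a matrix multiplier, as in the discrete mechanics of Moser and Veselov.\cite{MV} The Lagrange multiplier rule gives a number $\lambda\in\{0,1\}$ and a traceless matrix $\Omega$, not both zero, such that
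\[
\lambda\sum_k\delta\phi_k=\re\tr(\Omega\,\delta\Lambda_N\Lambda_N^{-1})
\]
for all variations of the boosts. Put $\Omega_k=\Lambda_k^{-1}\Omega\Lambda_k=(\bm u_k+i\bm a_k)\cdot\sig$. Varying $B_k$ alone gives $\lambda\,\delta\phi_k=\re\tr(W\delta B_k)$, where
\begin{equation}
W=W_0+\bm W\cdot\sig=B_k^{-1}\Omega_{k-1}=\Omega_kB_k^{-1}.
\end{equation}
Because $\delta c=\bm b\cdot\delta\bm b/c$ and $\delta\phi=2\bm n\cdot\delta\bm b/c$, this condition reads $c_k\re\bm W+\bm b_k\re W_0=\lambda\bm n_k$. Substituting the two expressions for $W$, with $\bm r_k=\bm b_k/c_k$, we obtain
\begin{equation}
\bm u_{k-1}=\lambda\bm n_k+\bm a_{k-1}\times\bm r_k,\qquad \bm u_k=\lambda\bm n_k-\bm a_k\times\bm r_k .
\end{equation}
The two expressions for $\im\bm W$ then both take the form $c_k[\bm a-\bm r_k\times(\bm a\times\bm r_k)]$, with $\bm a=\bm a_{k-1}$ in one and $\bm a=\bm a_k$ in the other. This linear function of $\bm a$ is invertible, since $|\bm r_k|<1$. Thus all the $\bm a_k$ equal one vector $\bm a$, and
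\begin{equation}
\lambda\bm n_{k+1}+\bm a\times\bm r_{k+1}=\lambda\bm n_k-\bm a\times\bm r_k .\label{EL}
\end{equation}

If $\lambda=0$, then $\bm a\ne0$ and Eq.~(\ref{EL}) makes the boosts coplanar, which contradicts $\tau_I\ne0$. Hence $\lambda=1$. Taking the length of Eq.~(\ref{EL}) and its scalar product with $\bm a$ shows that $|\bm a\times\bm r_k|$ and $\bm a\cdot\bm n_k$ are independent of $k$. The first is not zero, since otherwise the boosts would be collinear. It follows that all the $|\bm r_k|$ have the same value $r$. Equation~(\ref{EL}) now says that $\bm n_{k+1}$ is $\bm n_k$ turned about $\bm a$ through $-2\theta$, where $\tan\theta=r|\bm a|$. The sequence is therefore helical, with $p>0$ and $0<\theta<\pi/2$.

If some $\phi_k$ were zero, we could delete those boosts and restore their number by cutting another boost into collinear pieces. The result would be a shortest sequence of nonzero boosts with two parallel neighbors, which we have just ruled out.

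\subsection{Shortening a single boost}\label{S4b}

Many helical sequences may have the same product. To eliminate the longer ones, we ask when the last boost of a sequence can be replaced by a smaller one.

Let $M=\tau+\bm v\cdot\sig$ have $s\ne0$, and let $M'=M(c+\bm b\cdot\sig)$, where for the moment $c$ and $\bm b$ are real and unrelated. In this subsection primes refer to $M'$, so that
\[
\tau'=c\tau+\bm v\cdot\bm b,\qquad \bm v'=c\bm v+\tau\bm b+i\bm v\times\bm b .
\]
Define
\[
d=\tfrac12\tr M^\dagger M'=\re(\bar\tau\tau'+\bar{\bm v}\cdot\bm v'),\quad A=\tau_R\tau_R',\quad C=\tau_I\tau_I',\quad e=|\bm v|^2-|\tau|^2 .
\]
Equation~(\ref{gram}) gives $|\bm P|^2=\tau_R^2+(e-1)/2$, $|\bm Q|^2=\tau_I^2+(e+1)/2$, and $\bm P\cdot\bm Q=\tau_R\tau_I$. From the expressions for $\tau'$ and $d$ we find
\begin{equation}
\bm P\cdot\bm b=\tau_R'-c\tau_R,\qquad \bm Q\cdot\bm b=\tau_I'-c\tau_I,\qquad 2\bm s\cdot\bm b=ec+2A+2C-d .\label{coords}
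\end{equation}
Thus $(c,d,\tau_R',\tau_I')$ can replace $(c,\bm b)$ as linear coordinates. In these coordinates,
\begin{equation}
\begin{aligned}
\bm P\cdot\bm P'&=\tfrac12(d-c)-C,&\qquad \bm P\cdot\bm Q'&=\tau_I\tau_R',\\
\bm Q\cdot\bm Q'&=\tfrac12(d+c)-A,& \bm Q\cdot\bm P'&=\tau_R\tau_I',
\end{aligned}\label{dots}
\end{equation}
and consequently
\begin{equation}
4\,\bm s\cdot\bm s'=d^2-c^2-2A(d-c)-2C(d+c).\label{ss}
\end{equation}
We also substitute Eq.~(\ref{coords}) into $s^2|\bm b|^2=(\bm s\cdot\bm b)^2+|(\bm P\cdot\bm b)\bm Q-(\bm Q\cdot\bm b)\bm P|^2$, which gives
\begin{equation}
\begin{split}
f\equiv4s^2(|\bm b|^2-c^2)={}&c^2+d^2-2ecd-4A(d+c)-4C(d-c)\\
&+4\tau_R'^2(\tau_R^2+|\bm Q|^2)+4\tau_I'^2(\tau_I^2+|\bm P|^2).
\end{split}\label{f}
\end{equation}

The matrix $B=c+\bm b\cdot\sig$ is a boost exactly when $c>0$ and $f=-4s^2$. In that case $d>0$, and $B^2=2cB-1$ gives
\begin{equation}
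\gamma'=2cd-\gamma.\label{gam}
\end{equation}
Start from a boost, and decrease $c$ while holding $\tau'$ and $cd$ fixed. Along this curve $f\to+\infty$ as $c\to0$, and Eqs.~(\ref{ss}) and (\ref{f}) give
\begin{equation}
c\,\frac{\partial f}{\partial c}\Big|_{\tau',\,cd}=-8\,\bm s\cdot\bm s' .
\end{equation}
If $\bm s\cdot\bm s'<0$, then $f$ first falls below $-4s^2$ and must later return to that value. There is thus a smaller boost that gives the same $\tau'$ and $\gamma'$.

If instead $A<0$, reversing the sign of $\tau_R'$ at fixed $c$ and $d$ lowers $f$. Decreasing $c$ as before, we reach a smaller boost that gives $-\bar\tau'$ and $\gamma'$. In both cases the new product is a rotated or reflected copy of $\pm M'$.

Every initial part of a shortest sequence is itself shortest, so neither case can occur with $M=\Lambda_{k-1}$ and $M'=\Lambda_k$. Provided $s\neq0$, each step therefore satisfies
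\begin{equation}
\bm s\cdot\bm s'\ge0,\qquad \tau_R\tau_R'\ge0 .\label{step}
\end{equation}

\subsection{The range of the parameters}

We first note that $\Lambda_k$ is generic for $3\le k\le N$. Suppose an orthogonal transformation $g\neq1$ took $\Lambda_k$ to $\pm\Lambda_k$. Applying $g$ to the first $k$ boosts would give another shortest sequence, which would be helical. A helical sequence is determined by its first three terms, so this one would coincide with the sequence obtained by applying $g$ to all $N$ boosts. Then $g$ would take $\Lambda$ to $\pm\Lambda$, which is impossible.

Let $\tau_k$ and $s_k$ be given by Eq.~(\ref{helix}) with $k$ in place of $N$. We have $s_2>0$ because $2\theta<\pi$, and $\tau_2=c^2+\bm b_1\cdot\bm b_2>0$. By Eq.~(\ref{prod}), the vectors $\bm s$ of $\Lambda_{k-1}$ and $\Lambda_k$ have scalar product $s_{k-1}s_k\cos\theta$. Equation~(\ref{step}) and induction now give $s_k>0$ and $\re\tau_k>0$ for $2\le k\le N$.

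By Eq.~(\ref{gap}), none of the numbers $k\theta$ can then lie in $[3\pi/2,2\pi)$. They cannot jump over this interval either, because $\theta<\pi/2$. We have shown that every shortest sequence for a generic transformation is helical, with
\begin{equation}
p>0,\qquad 0<N\theta<3\pi/2,\qquad s_N>0,\qquad \re\tau_N>0 .\label{range}
\end{equation}

\section{Uniqueness of the Helical Sequence}\label{S5}

Fix $N\ge3$ and consider the somewhat larger range
\begin{equation}
p>0,\qquad q\ \text{real},\qquad 0<\theta<\min(\pi/2,\,2\pi/N).\label{box}
\end{equation}
Let $D$ be the part of this range in which $s_N>0$. We study the map $(p,q,\theta)\mapsto(\tau_N,s_N)$ with Hadamard's theorem, a standard tool for shortest-path problems.\cite{ABB} It states that a proper local diffeomorphism from a connected manifold to a connected, simply connected one is one-to-one and onto.

\subsection{The Jacobian does not vanish}\label{S5a}

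Take any point in the range (\ref{box}) with $s_N\ge0$ and $U\ne0$. At such a point $U'\ne0$. Otherwise $X$ would be real, with $\cos(2\pi/N)<x_0<X<\cos(\pi/N)$, and the increase of $F(x)/x$ would give $s_N<0$.

Suppose a variation leaves $\tau_N$ and $s_N$ unchanged to first order. Since $v_1^2+v_3^2=\tau_N^2-1$ and $v_1\neq0$, there is a complex number $\mu$ such that $\delta v_1=\mu v_3$ and $\delta v_3=-\mu v_1$. Then $\delta s_N=|\bm v|^2\im\mu$, so $\mu$ is real. Put $h=\mu\sin\Theta/N$. Varying the identity $T=\tau_N\cos\Theta+iv_3\sin\Theta$ gives
\begin{equation}
\delta X=i(w\,\delta\theta-hp).
\end{equation}
From Eq.~(\ref{Xw}) we also have $\delta X=\cos\theta\,\delta c+i\sin\theta\,\delta q+iw\,\delta\theta$. Therefore
\begin{equation}
\delta c=0,\qquad \delta q=-hp/\sin\theta,\qquad \delta p=hq/\sin\theta .\label{var}
\end{equation}
The equation $\delta v_1=\mu v_3$ now reads
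\[
iU'p\,(w\,\delta\theta-hp)+Uhq/\sin\theta=\mu Uw\cos\Theta-ihNT .
\]
We substitute $NT=XU+(p^2+w^2)U'$, use $q/\sin\theta+iX=w\cot\theta$, and divide by $w$ to find
\begin{equation}
iU'(p\,\delta\theta+hw)+U(h\cot\theta-\mu\cos\Theta)=0 .\label{ker}
\end{equation}
If $\mu=0$, then Eqs.~(\ref{var}) and (\ref{ker}) show that the variation is zero.

Suppose that $\mu\ne0$. By the definition of $U$ and Eq.~(\ref{cheb}),
\[
h=\frac{\mu}{N}\,U(x_0)\sin\theta,\qquad h\cot\theta-\mu\cos\Theta=\frac{\mu}{N}\,U'(x_0)\sin^2\theta .
\]
Dividing Eq.~(\ref{ker}) by $U'$ and taking the real part gives $U'(x_0)\re G(X)=cU(x_0)$. The zeros of $U$ are simple, so $U'(x_0)\neq0$ and
\begin{equation}
\re G(X)=cG(x_0).\label{conj}
\end{equation}
By Eq.~(\ref{ineq}), $x_0$ must lie below the largest zero of $U'$. It also lies above $\cos(2\pi/N)$. On this interval $U$ and $U'$ are both negative, so $G(x_0)>0$ and $\sin\Theta<0$.

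Let $\nu=1/G(X)$. Equation~(\ref{conj}) gives $\re\nu>0$ and $1/G(x_0)=c|\nu|^2/\re\nu$. Using $NF=X+(X^2-1)/G$ and $\im w=c\sin\theta$, we obtain
\begin{equation}
\begin{split}
N[\re F(X)-cF(x_0)]&=\re[(p^2+w^2)\nu]+\frac{(\im w)^2|\nu|^2}{\re\nu}\\
&=p^2\re\nu+\frac{[\re(w\nu)]^2}{\re\nu}>0 .
\end{split}\label{square}
\end{equation}
Equation~(\ref{Delta}) then gives $s_N<0$, a contradiction. The map is thus a local diffeomorphism wherever $s_N\ge0$ and $U\ne0$, and in particular on $D$.

\subsection{The region $D$ is connected}

The region $D$ contains the convex set on which $\Theta\le\pi$. Start from a point of $D$ with $\Theta>\pi$, and lower $\theta$ at fixed $X$. Condition (\ref{cond}) continues to hold, because $m(\theta)$ increases. We arrive either at $\Theta=\pi$ or at the edge $p=0$, where $\theta=|\eta|$.

On the edge, Eq.~(\ref{mean}) reduces condition (\ref{cond}) to $\xi>0$ and $\tanh\xi\coth N\xi<m(\theta)$. These inequalities persist if we move along the edge at fixed $\xi$ until $\Theta=\pi$. We have now reached $\Theta=\pi$ along a compact path on which $U\neq0$ and $\Delta>0$. Adding a small constant to $p$ moves the whole path into $D$, so $D$ is connected.

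\subsection{Limits of helical sequences}\label{S5c}

Consider points of $D$ whose images converge to $(\tau,s)$, with $s$ and $\tau_I$ not both zero. By Eqs.~(\ref{gram}), (\ref{vs}) and (\ref{helix}), the quantities $Up$ and $T$ stay bounded, and hence so does $X$.

If $c$ stays bounded, a subsequence of the parameters converges. The limit cannot have $p=0$, $\theta=0$ or $U=0$, because the product would be a pure boost or rotation. It cannot have $\Theta=2\pi$, because $s_N$ would then be negative. The only other boundary is $\theta=\pi/2$ with $N=3$. There the boosts are coplanar, $T$ is imaginary and $U$ is real, so $\tau_I=s=0$. The limit therefore lies in the range (\ref{box}).

If instead $c\to\infty$, then $x=c\cos\theta$ forces $\theta\to\pi/2$, so $N$ is 3 or 4. In this limit $q$ is bounded, $w/p\to i$ and $U\to0$. Along a subsequence, $Up\to\zeta$, $Uw\to i\zeta$ and $T\to\pm1$. For $N=4$ we obtain $\tau=\pm1$ and $s=-|\zeta|^2$, which is excluded. For $N=3$ we have $X\to1/2$ and $T\to-1$, so $\tau=-\zeta$ and $s=\re\zeta$. Thus the parameters can escape only if $N=3$ and $s+\tau_R=0$.

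Now define the convex sets
\[
Y_3=\{(\tau,s):s>0,\ s+\tau_R>0\},\qquad Y_N=\{(\tau,s):s>0\}\quad(N\ge4).
\]
The image of $D$ lies in $Y_N$. For $N=3$ this follows from Eq.~(\ref{three}), because $D$ is connected and contains points with $\tau_N$ near 1. The preceding two paragraphs show that the map from $D$ to $Y_N$ is proper. By Hadamard's theorem it is a diffeomorphism.

The same conclusion extends to screws with $\tau_R\ge0$, provided that $\tau_R>0$ when $N=3$. Letting $s$ decrease to zero at fixed $\tau$ produces a solution in the range (\ref{box}). If there were two, then by Sec.~\ref{S5a} nearby points with $s>0$ would also have two.

\section{The Least Total Rapidity}\label{S6}

For a generic $\Lambda$ the argument is now complete. A sequence with product $\pm\Lambda$ exists by Sec.~\ref{S5}, every shortest one satisfies Eq.~(\ref{range}), and only one point of $D$ has the required $(\tau,s)$. The orientation of the sequence is fixed as well, because $\Lambda$ has no symmetry.

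Next let $\Lambda$ be any product of $N$ boosts. The function $\tau_R\tau_Is^2$ is analytic in $\bm b_1,\dots,\bm b_N$ and is not identically zero. We can therefore perturb a shortest sequence to obtain generic transformations $\Lambda^{(j)}\to\Lambda$ with $\limsup L_N(\Lambda^{(j)})\le L_N(\Lambda)$. A subsequence of their shortest sequences converges to a shortest sequence for $\Lambda$. This limit is helical, possibly degenerate, with $\Theta\le3\pi/2$, $s_N\ge0$ and $\re\tau_N\ge0$.

If $\Lambda$ is not a pure boost or rotation, Sec.~\ref{S5c} places the limit in the range (\ref{box}), so it is the unique solution found there. (When $\tau_R=0$, the two signs of $\Lambda$ correspond to the two signs of $q$ and give the same rapidity.)

If $\Lambda$ is a nontrivial rotation, then $S^N$ is unitary. Were $U\ne0$, the matrix $S=X+(S^N-T)/U$ would be normal. Then $B$ would commute with $\rho$, and the product would be a boost. Hence $U=0$. Since $x\ge\cos\theta>\cos(2\pi/N)$, we must have $X=c\cos\theta=\cos(\pi/N)$, and the rotation angle is $\omega=2\Theta-2\pi$. Conversely, these equations produce any rotation, except $\omega=\pi$ when $N=3$.

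We can now state the result in full.

\medskip
\noindent\textbf{Main result.} \emph{Let $N\ge3$, and let a Lorentz transformation have rapidity $\psi$, Thomas-Wigner angle $\omega\in[0,\pi]$, and angle $\chi$ between its boost direction and rotation axis. Define $\tau$ and $s$ by Eq.~(\ref{inv}). If $N=3$, $\omega=\pi$ and $s=0$, no sequence produces it. In every other case with $\psi>0$ and $\omega>0$, the equations}
\begin{equation}
\tau_N(p,q,\theta)=\tau,\qquad s_N(p,q,\theta)=s,\label{main}
\end{equation}
\emph{whose left-hand sides are given by Eqs.~(\ref{Xw}) and (\ref{helix}), have exactly one solution in the range (\ref{box}). The corresponding helical sequence is shortest, so that}
\begin{equation}
L_N=N\phi,\qquad \sinh(\phi/2)=\sqrt{p^2+q^2}.
\end{equation}
\emph{It is the only shortest sequence if $\omega<\pi$ and $\chi\neq0,\pi/2,\pi$. For a pure boost $\phi=\psi/N$, and for a pure rotation}
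\begin{equation}
\cosh\frac\phi2=\frac{\cos(\pi/N)}{\cos[(2\pi+\omega)/2N]}.\label{rot}
\end{equation}

\medskip
The exceptional case follows from Eq.~(\ref{three}) and is the $180^\circ$ screw of Ref.~\onlinecite{Lightman}. The value for a pure boost is the triangle inequality in rapidity space.

\section{Applications}\label{S7}

\subsection{Which transformations can be reached}

A shortest sequence can always be chosen with equal rapidities, so it also minimizes the largest rapidity. Consequently, \emph{a transformation is a product of $N$ boosts, each of rapidity at most $\Phi$, if and only if the number $\phi$ in the main result exists and $\phi\le\Phi$.}

By Jensen's inequality, the same sequence minimizes $\sum_k E(\phi_k)$ for every increasing convex function $E$, such as $\cosh\phi-1$. It also uses the least fuel, because a rocket with exhaust speed $v_e$ has mass ratio $\exp(\sum_k\phi_k/v_e)$.

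\subsection{Relation to the area law}

If the rotation axis is perpendicular to the boost direction, then $\tau$ is real. Both $(p,q,\theta)$ and $(p,-q,\theta)$ then solve Eq.~(\ref{main}), and uniqueness gives $q=0$. The helical sequence is a planar polygon with equal sides and equal angles, to which the area law of Ref.~\onlinecite{RS} applies. Leaving the plane never shortens the route to such a transformation. For a pure rotation, Eq.~(\ref{rot}) is the familiar relation between the side $\phi$ and the area $\omega$ of a regular hyperbolic $N$-gon.

\subsection{A screw made from three boosts}

To derive Eq.~(\ref{screw}), take the helical shortest sequence for a screw with $\omega<\pi$. We use the formulas of Sec.~\ref{S4b} with $M=B_1B_2$ and $M'=MB_3$. Two boosts are coplanar, so $\tau_I=0$. Since $M'$ is a screw, $\bm P'=\tau_R'\tau_I'\,\bm Q'/|\bm Q'|^2$.

The first line of Eq.~(\ref{dots}) now gives $d=c$, and the second gives
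\[
c\,\tau_R'=\tau_R\bigl(\tau_R'^2+|\bm Q'|^2\bigr)=\tau_R\cosh^2(\psi/2).
\]
Thus $\tau_R=\cos(\omega/2)/t$, where $t=\cosh(\psi/2)/c$. We can calculate the Lorentz factor of $M$ in two ways, from $\frac12\tr B_1^2B_2^2$ and from Eq.~(\ref{gam}):
\begin{equation}
\gamma-1=4c^2(\tau_R-1)=2c^2(1-t^2).
\end{equation}
Hence $t\le1$ and $3t-t^3=2\cos(\omega/2)$. The only positive solution is $t=2\sin[(\pi-\omega)/6]$, which proves Eq.~(\ref{screw}).

As $\omega\to0$, this formula gives $L_3\to3\psi$, although a pure boost needs only $\psi$. With three boosts, even the slightest rotation about the direction of motion triples the total rapidity.

\section{Continuous Acceleration and Sub-Riemannian Geometry}\label{S8}

For continuous acceleration, $\dot\Lambda=\Lambda\,\bm b(t)\cdot\sig$ and the total rapidity is $2\int|\bm b|\,dt$. Its minimum $L_\infty$ is the sub-Riemannian distance from the identity, and is always attained.\cite{ABB} Every constant-speed shortest path has the form $e^{t(Y+Z)}e^{-tZ}$, with $Y$ and $Z$ traceless, $Y$ Hermitian and $Z$ anti-Hermitian.\cite{BZ2} After a rotation of the axes, a non-collinear one is
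\begin{equation}
\Lambda(t)=e^{t(p\sigma_1+w\sigma_3)}e^{-it\Theta\sigma_3},\qquad w=q+i\Theta,\qquad 0\le t\le1,\label{path}
\end{equation}
with $p>0$ and $\Theta>0$. We now put
\[
X=\tfrac12(p^2+w^2),\qquad x_0=-\tfrac12\Theta^2,\qquad T=\cosh\sqrt{2X},\qquad U=T'=\frac{\sinh\sqrt{2X}}{\sqrt{2X}} .
\]
Equation~(\ref{vs}) still holds, and the endpoint has
\begin{equation}
\tau_\infty=T\cos\Theta-iUw\sin\Theta,\qquad s_\infty=p\bigl[\re(T\bar U)\sin\Theta-\Theta|U|^2\cos\Theta\bigr].\label{cont}
\end{equation}

\subsection{Uniqueness of the parameters}

The argument of Sec.~\ref{S5} applies on the range $p>0$, $0<\Theta<2\pi$, with the following changes. The standard expansions for ratios of Bessel functions\cite{Watson} replace Eq.~(\ref{pf}):
\begin{equation}
F=1+\sum_{j\ge1}\frac{4X}{2X+\pi^2j^2},\qquad G=3+\sum_{j\ge1}\frac{4X}{2X+t_j^2},
\end{equation}
where the $t_j$ are the positive roots of $\tan t=t$. Both functions increase between their poles. Since $x>x_0$, Eq.~(\ref{ineq}) and the second form of Eq.~(\ref{Delta}) hold with $c$ replaced by 1.

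In Sec.~\ref{S5a} we use $T=U+2XU'$ and $h=\mu\sin\Theta$. We find $\delta q=-hp/\Theta$, $\delta p=hq/\Theta$, and
\[
iU'(p\,\delta\Theta+hw)+\mu\Theta^2U'(x_0)\,U=0 .
\]
This leads to Eqs.~(\ref{conj}) and (\ref{square}) with the factors $c$ and $N$ replaced by 1, and to the same contradiction.

For connectedness, write $\sqrt{2X}=\xi+i\eta$. Then $p>0$ means $|\eta|<\Theta$, and $F(x_0)=\Theta\cot\Theta$. Also, $\re F(X)$ is the mean of $\xi\coth\xi$ and $\eta\cot\eta$ with weights $\sinh^2\xi$ and $\sin^2\eta$, so the same path leads to $\Theta=\pi$. Finally, the parameters cannot escape to infinity. A bound on $T$ bounds $\xi$, hence $X$, and hence $p^2+q^2=2x+\Theta^2$.

Thus the equations $\tau_\infty=\tau$ and $s_\infty=s$ have exactly one solution in this range whenever $\psi>0$ and $\omega>0$.

\subsection{The distance and the cut locus}

Suppose the path (\ref{path}) is shortest, and an orthogonal transformation $g$ takes $\Lambda(t_0)$ to $\pm\Lambda(t_0)$ for some $0<t_0<1$. Applying $g$ to the part before $t_0$ gives another shortest path. Both are analytic and have the same $\bm b(t)$ after $t_0$, so $g$ fixes every $\bm b(t)$. Because these vectors span at least a plane, $g$ cannot be a nontrivial rotation. Nor can it reverse the sign of $\Lambda(t_0)$.

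By Sec.~\ref{S2}, neither $s$ nor $\tau_R$ can therefore vanish for $0<t<1$. Both expressions in Eq.~(\ref{cont}), evaluated at $(tp,tq,t\Theta)$, have positive real part for small $t$, so $s_\infty$ and $\re\tau_\infty$ stay positive. At $t\Theta=2\pi$, either $s_\infty<0$ or $\Lambda(t)=\pm1$, and so $\Theta<2\pi$. The shortest path is thus given by the unique solution just found, and
\begin{equation}
L_\infty=2\sqrt{p^2+q^2}.
\end{equation}
For a pure rotation $U=0$ as before, which gives $X=-\pi^2/2$ and $L_\infty=\sqrt{\omega(4\pi+\omega)}$.

Conversely, until $s_\infty\re\tau_\infty$ first vanishes, the parameters of the path (\ref{path}) are the unique solution for its endpoint, so the path is shortest. It stops being shortest at that moment. The set of points where this happens, called the \emph{cut locus}, consists exactly of the screws, the nontrivial rotations, and the transformations with $\omega=\pi$. Its restriction to two spatial dimensions agrees with Ref.~\onlinecite{BZ1}.

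\section{Summary}

We have found the least total rapidity needed to produce any velocity and Thomas-Wigner rotation in three spatial dimensions, for any number $N\ge3$ of boosts and for continuous acceleration. The minimum is attained by a helical sequence, which is the unique solution of Eq.~(\ref{main}) and which reduces to a regular polygonal arc when the area law applies. The same result determines the products of $N$ boosts that obey a common bound on their rapidities. We have not solved the corresponding problem in which each boost has a different bound.

\end{document}
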